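\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\nm}{\triangleleft}

\begin{document}

\title{Normal subgroup growth and subgroups of finite index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the normal subgroup growth of a subgroup of finite index in terms of that of the whole group, with no hypothesis on the group. It follows that normal subgroup growth of type $n^{\log n}$ is a commensurability invariant, which solves the main problem of Barnea and Schlage-Puchta. The exponent that measures growth between polynomial and $n^{\log n}$ is also a commensurability invariant. Towards a problem of Lubotzky and Segal, we show that if a group has polynomial normal subgroup growth, then its subgroups of finite index have normal subgroup growth at most $n^{O(\log\log n)}$. The main tool is a formula, in terms of abelian sections, for the logarithm of the number of normal subgroups of an arbitrary finite group $G$. It is accurate to within a factor $O(\log\log|G|)$ once that number is at least $|G|$.
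\end{abstract}

\maketitle

\section{Introduction}

For a group $\Gamma$, let $s_n^\nm(\Gamma)$ and $s_n^{\rm ch}(\Gamma)$ be the numbers of normal and of characteristic subgroups of index at most $n$. A function $f$ has \emph{type} $g$ if there are $a,b>0$ with $f(n)\le g(n)^a$ for all large $n$ and $f(n)\ge g(n)^b$ for infinitely many $n$. Logarithms are to base $2$. Our results hold both for abstract and for profinite groups; in the profinite case subgroups are closed and automorphisms are continuous.

Lubotzky \cite{Lu} proved that $s_n^\nm(\Gamma)\le n^{O(\log n)}$ for every finitely generated $\Gamma$. Mann \cite{Ma} showed that non-abelian free groups attain this type.

Let $\Delta$ have finite index in $\Gamma$. It is easy to see that $s_n^\nm(\Gamma)\le n^{O(1)}s_n^\nm(\Delta)$ (Lemma~\ref{lem:easy}). The difficulty is in the other direction, because many normal subgroups of $\Delta$ may have the same core in $\Gamma$. The following questions have been asked.

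\begin{enumerate}
\item[(Q1)] (Barnea and Schlage-Puchta \cite[Problem 2]{BS}, where it is called the fundamental problem.) If $\Delta$ has normal subgroup growth of type $n^{\log n}$, does $\Gamma$?
\item[(Q2)] (Lubotzky and Segal \cite[Problem 4(a)]{LS}; see \cite[Problem 1]{BS}.) If $\Gamma$ has polynomial normal subgroup growth, does $\Delta$?
\item[(Q3)] (Hanany and Lubotzky \cite[\S5]{HL}.) If $\Gamma$ is finitely generated and $\Out(\Gamma)$ is finite, do $s_n^{\rm ch}(\Gamma)$ and $s_n^\nm(\Gamma)$ have the same type?
\end{enumerate}

\subsection*{Previous results}
These questions have been answered only for particular classes of groups. M\"uller and Schlage-Puchta, and Gerdau, answered (Q1) when $\Delta$ has a non-abelian free pro-$p$ completion; see the account in \cite{BS}. Barnea and Schlage-Puchta \cite{BS} answered it when $\Delta$ is a generalized Golod--Shafarevich pro-$p$ group, and for groups with suitably large sections of class two. Hanany and Lubotzky \cite{HL} proved that finitely generated large groups have normal and characteristic subgroup growth of type $n^{\log n}$. They also verified (Q3) for higher rank lattices with the congruence subgroup property.

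For a general finitely generated $\Gamma$, even one of polynomial normal subgroup growth, we know of no earlier upper bound on $s_n^\nm(\Delta)$ better than Lubotzky's $n^{O(\log n)}$.

\subsection*{New results}
Our main theorem applies to all groups, finitely generated or not.

\begin{theorem}\label{thm:main}
For every $k$ there is a constant $C=C(k)$ with the following property. Let $\Delta$ be a subgroup of index at most $k$ in a group $\Gamma$, let $n\ge2$, and suppose that $\sigma=\log\bigl(n\cdot s^\nm_{n^C}(\Gamma)\bigr)$ is finite. Then
\[
\log s_n^\nm(\Delta)\le C\,\sigma\,\log\Bigl(2+\frac{(\log n)^2}{\sigma}\Bigr).
\]
The same inequality holds if $\Delta$ is any group with $|\Out(\Delta)|\le k$ and $\sigma=\log\bigl(n\cdot s^{\rm ch}_{n^C}(\Delta)\bigr)$.
\end{theorem}

To measure growth between polynomial and $n^{\log n}$, define the \emph{exponent}
\[
\alpha^\nm(\Gamma)=\limsup_{n\to\infty}\frac{\log\log\bigl(n\cdot s_n^\nm(\Gamma)\bigr)}{\log\log n},
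\]
and define $\alpha^{\rm ch}(\Gamma)$ in the same way. Growth of type $n^{(\log n)^\theta}$ with $\theta\ge 0$ has exponent $1+\theta$. By results of Segal \cite{Se}, finitely generated metabelian groups already realize infinitely many exponents between $1$ and $2$.

\begin{corollary}\label{cor:main}
Let $\Delta$ be a subgroup of finite index in a group $\Gamma$.
\begin{enumerate}
\item[(a)] $\Delta$ has normal subgroup growth of type $n^{\log n}$ if and only if $\Gamma$ does.
\item[(b)] $\alpha^\nm(\Delta)=\alpha^\nm(\Gamma)$.
\item[(c)] If $\Gamma$ has polynomial normal subgroup growth, then $s_n^\nm(\Delta)\le n^{O(\log\log n)}$.
\item[(d)] If $\Out(\Gamma)$ is finite, then $\alpha^{\rm ch}(\Gamma)=\alpha^\nm(\Gamma)$, and $s_n^{\rm ch}(\Gamma)$ has type $n^{\log n}$ if and only if $s_n^\nm(\Gamma)$ does.
\end{enumerate}
\end{corollary}

Part (a) answers (Q1) completely. We do not settle (Q2) or (Q3) as stated. Theorem~\ref{thm:main} loses a factor of at most $O(\log\log n)$ in the logarithm of the growth function, and we do not know whether this factor can be removed. The theorem also does not distinguish growth types below polynomial; see Section~\ref{sec:examples}.

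Theorem~\ref{thm:main} rests on a result about finite groups. Let $G$ be a non-trivial finite group and $\nu(G)$ the number of its normal subgroups. A \emph{normal section} of $G$ is a quotient $V=N/M$, where $M\le N$ are normal in $G$. If $V$ is abelian, it is a $\Z G$-module under conjugation, and we write $R_G(V)$ for the image of $\Z G$ in $\End(V)$. Put
\[
\tau(G)=\max\Bigl\{\log|G|,\ \max_V\frac{(\log|V|)^2}{\log|R_G(V)|}\Bigr\},
\]
where $V$ runs over the non-trivial abelian normal sections of $G$, if there are any. Note that $\log|G|\le\tau(G)\le(\log|G|)^2$.

\begin{theorem}\label{thm:finite}
Let $G$ be a non-trivial finite group, $\ell=\log|G|$ and $\tau=\tau(G)$. Then
\[
\frac{\tau}{4}-\frac{\ell}{2}\ \le\ \log\nu(G)\ \le\ 10^4\,\tau\,\log\Bigl(2+\frac{\ell^2}{\tau}\Bigr).
\]
\end{theorem}

So a finite group has many normal subgroups for essentially one reason: it has a large abelian normal section on which it acts through a small ring. The logarithmic factor in Theorem~\ref{thm:finite} cannot be removed (Section~\ref{sec:examples}). A criterion of this kind for pro-$p$ groups and the single type $n^{\log n}$ is \cite[Lemma 5]{BS}. The authors point out in \cite[\S4]{BS} that they have no analogue for slower growth.

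In Section~\ref{sec:char} we also answer \cite[Problem 3]{BS}, on characteristic subgroups that need many normal generators.

\subsection*{Method}
Section~\ref{sec:invariant} shows that a section realizing $\tau$ can be replaced, at bounded cost, by one that is invariant under a bounded group of outer automorphisms. The device is that the maximizers of a supermodular function form a sublattice, as in the measuring argument of Chermak and Delgado \cite{CD}.

Section~\ref{sec:generation} shows that every normal subgroup is normally generated by $r$ elements up to index $2^{12\tau/r}$. The key lemma there is a group-theoretic analogue of the linear bound for the slice rank of a trilinear form in terms of its analytic rank \cite{AKZ,CM,La}. We prove it directly.

Section~\ref{sec:count} regards the normal subgroups as a metric space and shows that every ball is covered by $2^{O(\tau)}$ balls of half the radius. This gives Theorem~\ref{thm:finite}. All proofs are elementary and self-contained.

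\section{Invariant sections}\label{sec:invariant}

\begin{lemma}\label{lem:lower}
Let $W$ be a module of order $2^w$ over a ring of order at most $2^\rho$, where $w\ge 0$ and $\rho>0$ are real. Then $W$ has at least $2^{w^2/(4\rho)-w/2}$ submodules.
\end{lemma}

\begin{proof}
Let $r=\lfloor w/(2\rho)\rfloor$. Each of the $2^{rw}$ $r$-tuples in $W$ generates a submodule of order at most $2^{r\rho}$. Such a submodule contains at most $2^{r^2\rho}$ $r$-tuples. So the logarithm of the number of submodules is at least
\[
rw-r^2\rho\ge\frac{rw}2\ge \frac{w^2}{4\rho}-\frac w2.\qedhere
\]
\end{proof}

Applied to the abelian normal sections of $G$, this proves the lower bound in Theorem~\ref{thm:finite}. (That bound is trivial if $\tau=\ell$.) We now show that, up to constants, it survives when only invariant subgroups are counted.

\begin{proposition}\label{prop:invariant}
Let $G$ be a non-trivial finite group, and let $\Inn(G)\le A\le\Aut(G)$ with $|A:\Inn(G)|\le k$. Let $\nu_A(G)$ be the number of $A$-invariant subgroups of $G$. Then
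\[
\tau(G)\le16k^2\log\bigl(|G|\,\nu_A(G)\bigr).
\]
\end{proposition}

\begin{proof}
Let $V=N/M$ be a non-trivial abelian normal section, and put $v=\log|V|$ and $\rho=\log|R_G(V)|$. We must bound $v^2/\rho$. If $v<2k\rho$, then $v^2/\rho\le2k\log|G|$. So assume that $v\ge2k\rho$.

The annihilator of $V$ is a two-sided ideal of index $2^\rho$ in $\Z G$. It is fixed by $\Inn(G)$, so it has at most $k$ images under $A$. Their intersection $J$ is an $A$-invariant ideal of index at most $2^{k\rho}$. Let
\[
K=\{g\in G: g-1\in J\}.
\]
This is the kernel of the map $G\to(\Z G/J)^\times$. It is $A$-invariant, it has index at most $2^{k\rho}$, and it acts trivially on every module annihilated by $J$.

Let $\mathcal L$ be the set of normal subgroups of $G$ contained in $K$. For $X\in\mathcal L$, consider the normal subgroups $Y\le X$ of $G$ such that $X/Y$ is abelian and annihilated by $J$. They are closed under intersection, so there is a smallest one, which we call $\Phi(X)$. For $X,Y\in\mathcal L$ we claim that
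\begin{equation}\label{eq:phi}
\Phi(XY)\le\Phi(X)\Phi(Y),\qquad \Phi(X\cap Y)\le\Phi(X)\cap\Phi(Y).
\end{equation}
The group $XY/\Phi(X)\Phi(Y)$ is generated by images of $X/\Phi(X)$ and $Y/\Phi(Y)$, so $K$ centralizes it. Since $XY\le K$, it is abelian. It is then a sum of two modules annihilated by $J$, which gives the first inclusion. The second holds because $(X\cap Y)/(\Phi(X)\cap\Phi(Y))$ embeds $G$-equivariantly in $X/\Phi(X)\times Y/\Phi(Y)$.

Put $f(X)=\log|X:\Phi(X)|$. We use the identity $|XY|\,|X\cap Y|=|X|\,|Y|$, both for $X,Y$ and for $\Phi(X),\Phi(Y)$. With \eqref{eq:phi} it gives
\begin{equation}\label{eq:super}
f(XY)+f(X\cap Y)\ge f(X)+f(Y).
\end{equation}
Hence the product of two maximizers of $f$ is a maximizer, and there is a unique largest maximizer $X_0\in\mathcal L$. The group $A$ preserves $\mathcal L$ and commutes with $\Phi$. So $X_0$ and $\Phi(X_0)$ are $A$-invariant.

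Let $W=X_0/\Phi(X_0)$. The section $(N\cap K)/(M\cap K)$ is isomorphic to a submodule of $V$ of index at most $|G:K|$. Therefore
\[
\log|W|\ge f(N\cap K)\ge v-k\rho\ge v/2.
\]
Since $J$ annihilates $W$, we have $|R_G(W)|\le2^{k\rho}$. The image of $\Z A$ in $\End(W)$ is a sum of at most $k$ sets $R_G(W)a$ with $a\in A$, so its order is at most $2^{k^2\rho}$. The $\Z A$-submodules of $W$ correspond to distinct $A$-invariant subgroups of $G$. Lemma~\ref{lem:lower} now gives
\[
\log\nu_A(G)\ge\frac{v^2}{16k^2\rho}-\frac{\log|G|}{2}.\qedhere
\]
\end{proof}

\section{Approximate normal generation}\label{sec:generation}

We write $\langle Y\rangle^G$ for the normal closure of $Y$ in $G$. The next lemma will show that a normal subgroup in which all elements have small normal closures has a large abelian section with a small ring of operators.

\begin{lemma}\label{lem:key}
Let $Q$ be a normal subgroup of a finite group $G$, and suppose that $|\langle x\rangle^G|\le2^\gamma$ for all $x\in Q$. Define a finite group $S$ and a map $\beta:Q\times S\to Q$ in one of the following two ways:
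\begin{enumerate}
\item[(i)] $S=G$ and $\beta(x,s)=[x,s]=x^{-1}x^s$;
\item[(ii)] if $Q$ is abelian, $S$ is the additive group of $R_G(Q)$, and $\beta(x,s)$ is the image of $x$ under $s$.
\end{enumerate}
Then there are a subgroup $T\le S$ and a normal subgroup $B\le Q$ of $G$ such that
\[
\beta(Q,T)\subseteq B\qquad\text{and}\qquad|S:T|\,|B|\le2^{3\gamma}.
\]
\end{lemma}

\begin{proof}
Let $B\le Q$ be normal in $G$ and let $x\in Q$. In both cases the following hold.
\begin{enumerate}
\item[(1)] The set $S(x,B)=\{s\in S:\beta(x,s)\in B\}$ is a subgroup of $S$. Its right cosets are the fibres of the map $s\mapsto\beta(x,s)B$.
\item[(2)] If $s\in S(x,B)$, then $\beta(xy,s)B=\beta(y,s)B$ for all $y\in Q$.
\end{enumerate}
In case (ii) both follow from bilinearity. In case (i), $S(x,B)$ is the stabilizer of $xB$ under conjugation, and $[xy,s]=[x,s]^y[y,s]$.

Consider all pairs $(T,B)$ in which $T$ is a subgroup of $S$ and $B\le Q$ is normal in $G$. Write $\E$ for the average over independent uniform elements of $Q$, and define
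\begin{align*}
W_x(T,B)&=B\,\langle\beta(x,T)\rangle^G,\\
g(T,B)&=\E_x\log|W_x(T,B):B|,\\
\Psi(T,B)&=\log|S:T|+\log|B|+3g(T,B).
\end{align*}
Choose $(T,B)$ to minimize $\Psi$, and write $W_x$, $g$ and $\Psi$ for the values at this pair. Since $\beta(x,S)\subseteq\langle x\rangle^G$, we have $\Psi\le\Psi(S,1)\le3\gamma$. It therefore suffices to prove that $g=0$. Put
\[
h=\E_{y,z}\log|W_y\cap W_z:B|.
\]

First we shrink $T$. Let $T_x=T\cap S(x,B)$. By (1), $|T:T_x|\le|W_x:B|$. By (2),
\[
W_y(T_x,B)\le W_y\cap W_{xy}.
\]
If $(x,y)$ is uniform in $Q^2$, then so is $(y,xy)$. Hence $\E_x\,g(T_x,B)\le h$, and by minimality
\[
\Psi\le\E_x\Psi(T_x,B)\le\log|S:T|+g+\log|B|+3h=\Psi-2g+3h.
\]

Next we enlarge $B$. We have $W_y(T,W_z)=W_yW_z$ and
\[
\log|W_yW_z:W_z|=\log|W_y:B|-\log|W_y\cap W_z:B|.
\]
Hence $\E_z\,g(T,W_z)=g-h$, and by minimality
\[
\Psi\le\E_z\Psi(T,W_z)=\log|S:T|+\log|B|+g+3(g-h)=\Psi+g-3h.
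\]
Together these give $2g\le3h\le g$. So $g=0$.
\end{proof}

\begin{proposition}\label{prop:generation}
Let $G$ be a non-trivial finite group and $\tau=\tau(G)$. Let $M\le N$ be normal subgroups of $G$, and let $r\ge1$ be an integer. Then there are $x_1,\dots,x_r\in N$ with
\[
\log\bigl|N:M\langle x_1,\dots,x_r\rangle^G\bigr|\le\frac{12\tau}{r}.
\]
\end{proposition}

\begin{proof}
We may assume that $Q=N/M$ is non-trivial. Let $q=\log|Q|$, and let $2^\gamma$ be the largest order of the normal closure in $\bar G=G/M$ of an element of $Q$. We first show that
\begin{equation}\label{eq:one}
\gamma\ge\frac{q^2}{12\tau}.
\end{equation}
If $\gamma>q/12$, this follows from $q\le\tau$. So assume that $\gamma\le q/12$.

Apply Lemma~\ref{lem:key}(i) to $Q\nm\bar G$ to obtain $T$ and $B$. The centralizer $C$ of $Q/B$ in $\bar G$ is normal, and it contains $T$ and $B$. So $Q_1=(Q\cap C)/B$ is an abelian normal subgroup of $\bar G/B$, and $\log|Q_1|\ge q-3\gamma$. Its elements still have normal closures of order at most $2^\gamma$.

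Now apply Lemma~\ref{lem:key}(ii) to $Q_1\nm\bar G/B$ to obtain $T_1$ and $B_1$. Then $V=Q_1/B_1$ is an abelian normal section of $G$ with
\[
\log|V|\ge q-6\gamma\ge q/2.
\]
The kernel of the surjection $R_G(Q_1)\to R_G(V)$ contains $T_1$, so $\log|R_G(V)|\le3\gamma$. Therefore $\tau\ge(q/2)^2/(3\gamma)$, which is \eqref{eq:one}.

Choose $x_1,x_2,\dots$ successively, applying \eqref{eq:one} at each step to the section $N/M\langle x_1,\dots,x_i\rangle^G$. If this section has order $2^{q_i}$, then
\[
q_{i+1}\le q_i\Bigl(1-\frac{q_i}{12\tau}\Bigr).
\]
As long as $q_{i+1}>0$, this gives $1/q_{i+1}\ge1/q_i+1/(12\tau)$. Hence $q_r\le12\tau/r$.
\end{proof}

\section{Counting the normal subgroups of a finite group}\label{sec:count}

In this section $G$ is a non-trivial finite group, $\ell=\log|G|$ and $\tau=\tau(G)$. For normal subgroups $M$ and $N$ put
\begin{align*}
\delta(M,N)&=\log|M:M\cap N|=\log|MN:N|,\\
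d(M,N)&=\delta(M,N)+\delta(N,M)=\log|MN:M\cap N|.
\end{align*}
For a third normal subgroup $P$ we have $|M:M\cap P|\le|M:M\cap N|\,|N:N\cap P|$. So $d$ is a metric on the set of normal subgroups, with diameter $\ell$.

Both $|M\cap P:M\cap N\cap P|$ and $|MNP:NP|=|M:M\cap NP|$ are at most $|M:M\cap N|$. Hence
\begin{equation}\label{eq:lip}
d(M\cap P,N\cap P)\le d(M,N),\qquad d(MP,NP)\le d(M,N).
\end{equation}
All balls below are closed balls in this metric space.

\begin{proposition}\label{prop:doubling}
Every ball of radius $t>0$ is covered by at most $2^{9000\tau}$ balls of radius $t/2$.
\end{proposition}

\begin{proof}
Let $2^c$ be the largest size of a set $\mathcal F$ that, for some $t>0$, lies in a ball of radius $t$ and has all pairwise distances greater than $t/2$. Taking a maximal such subset of a given ball as the set of centres, we see that
\begin{equation}\label{eq:cover}
\text{every ball is covered by at most $2^c$ balls of half the radius.}
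\end{equation}
We show that $c\le9000\tau$. Fix $\mathcal F$ and $t$ attaining the maximum, and let $Z$ be the centre of the ball. We may assume that $|\mathcal F|\ge2$, so that $t<2\ell\le2\tau$.

To each tuple $(N_1,\dots,N_{32})\in\mathcal F^{32}$ attach the normal subgroups
\[
U=Z\cap N_1\cap\dots\cap N_{32},\qquad P=ZN_1\cdots N_{32}.
\]
Then
\[
\log|P:U|=d(P,Z)+d(Z,U)\le\sum_{i=1}^{32}\bigl(\delta(N_i,Z)+\delta(Z,N_i)\bigr)\le32t.
\]
In particular $U$ and $P$ lie in the ball of radius $32t$ about $Z$. By ten applications of \eqref{eq:cover}, that ball is covered by at most $2^{10c}$ balls of radius $t/32$. So there is a set $\mathcal T\subseteq\mathcal F^{32}$ with
\begin{equation}\label{eq:Tlower}
|\mathcal T|\ge2^{32c-20c}=2^{12c}
\end{equation}
whose subgroups $U$ all lie in one ball of radius $t/32$, and whose subgroups $P$ all lie in one ball of radius $t/32$.

Fix one tuple in $\mathcal T$, with subgroups $U_0$ and $P_0$. Put $r=\lceil96\tau/t\rceil$. Let $\mathcal C$ be the set of subgroups $U_0\langle x_1,\dots,x_r\rangle^G$ with $x_1,\dots,x_r\in P_0$. Then
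\[
|\mathcal C|\le|P_0:U_0|^r\le2^{32tr}.
\]

Let $N$ be an entry of any tuple in $\mathcal T$, and let $U$ and $P$ be the subgroups attached to that tuple. Then $d(U,U_0)\le t/16$ and $d(P,P_0)\le t/16$. By \eqref{eq:lip}, the subgroup $N=(N\cap P)U$ is within $t/8$ of $N'=(N\cap P_0)U_0$. Since $U_0\le N'\le P_0$, Proposition~\ref{prop:generation} shows that $N'$ is within $12\tau/r\le t/8$ of a member of $\mathcal C$. So $N$ is within $t/4$ of a member of $\mathcal C$.

A member of $\mathcal C$ is within $t/4$ of at most one member of $\mathcal F$. Hence at most $|\mathcal C|$ different subgroups occur as entries of tuples in $\mathcal T$, and $|\mathcal T|\le|\mathcal C|^{32}\le2^{1024tr}$. Comparing with \eqref{eq:Tlower}, we get
\[
12c\le1024\,tr\le1024\,(96\tau+t)\le1024\cdot98\,\tau.
\]
Thus $c\le9000\tau$.
\end{proof}

\begin{lemma}\label{lem:ball}
A ball of radius $t$ contains at most $|G|^t$ normal subgroups.
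\end{lemma}

\begin{proof}
Call two normal subgroups \emph{neighbours} if one contains the other and the quotient is a chief factor of $G$. Let $X\nm G$.

A neighbour $Y>X$ is normally generated over $X$ by any non-trivial element of $Y/X$. So there are at most $|G:X|-1$ of them.

For a neighbour $Y<X$, choose a non-trivial irreducible complex character $\chi$ of $X$ with $Y\le\ker\chi$. Then $Y=\bigcap_{g\in G}(\ker\chi)^g$, so $\chi$ determines $Y$. So there are at most $|X|-1$ of them.

Thus $X$ and its neighbours number at most $|X|+|G:X|-1\le|G|$. If $d(Z,N)\le t$, we can pass from $Z$ down to $Z\cap N$ and then up to $N$ in at most $\lfloor t\rfloor$ steps between neighbours. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
The lower bound was proved in Section~\ref{sec:invariant}. Let $j$ be the least non-negative integer with $\ell/2^j\le2\tau/\ell$. Since $\tau\le\ell^2$, we have $j\le\log(\ell^2/\tau)$.

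The whole space is a ball of radius $\ell$. By Proposition~\ref{prop:doubling} it is covered by at most $2^{9000\tau j}$ balls of radius $2\tau/\ell$. By Lemma~\ref{lem:ball} each of these has at most $2^{2\tau}$ members. Hence
\[
\log\nu(G)\le9000\,\tau\log\frac{\ell^2}{\tau}+2\tau\le10^4\,\tau\log\Bigl(2+\frac{\ell^2}{\tau}\Bigr).\qedhere
\]
\end{proof}

\section{Proof of the main theorem}

For $L,x>0$ put
\[
F_L(x)=x\log(2+L^2/x).
\]
This is increasing in $L$. It is also increasing in $x$, because $\ln(2+y)>y/(2+y)$ for $y>0$. Moreover $F_L(x)\ge x$, and $F_L(bx)\le bF_L(x)$ for $b\ge1$.

Both parts of Theorem~\ref{thm:main} follow from the next statement.

\begin{theorem}\label{thm:operator}
Let $\Delta$ be a group, and let $\Inn(\Delta)\le A\le\Aut(\Delta)$ with $|A:\Inn(\Delta)|\le k$. Let $n\ge2$, and suppose that the number $a$ of $A$-invariant subgroups of $\Delta$ of index at most $n^k$ is finite. Put $\sigma_0=\log(n^ka)$. Then
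\[
\log s_n^\nm(\Delta)\le2\cdot10^5\,k^2\,F_{\log n}(\sigma_0).
\]
\end{theorem}

\begin{proof}
A normal subgroup of index at most $n$ has at most $k$ images under $A$. It therefore contains an $A$-invariant subgroup $M$ of index at most $n^k$. So $s_n^\nm(\Delta)\le a\cdot\max_M\nu(\Delta/M)$, where the maximum is over all such $M$.

Let $G=\Delta/M$ be one of these quotients; we may assume that it is non-trivial. The group of automorphisms that $A$ induces on $G$ contains $\Inn(G)$ with index at most $k$, and it has at most $a$ invariant subgroups. By Proposition~\ref{prop:invariant}, $\tau(G)\le16k^2\sigma_0$. Since $\log|G|\le k\log n$, Theorem~\ref{thm:finite} gives
\[
\log\nu(G)\le10^4F_{k\log n}(16k^2\sigma_0)\le16\cdot10^4\,k^2F_{\log n}(\sigma_0).
\]
Finally, $\log a\le\sigma_0\le F_{\log n}(\sigma_0)$.
\end{proof}

We also need the standard bound in the easy direction (compare \cite[\S1]{BS}).

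\begin{lemma}\label{lem:easy}
If $|\Gamma:\Delta|\le k$, then $s_n^\nm(\Gamma)\le(kn)^{\log k}\,s_n^\nm(\Delta)$.
\end{lemma}

\begin{proof}
Let $N\nm\Gamma$ have index at most $n$. There are at most $s_n^\nm(\Delta)$ possibilities for $N\cap\Delta$. Since $|N:N\cap\Delta|\le k$, the group $N$ is generated by $N\cap\Delta$ together with $\lfloor\log k\rfloor$ cosets of $N\cap\Delta$. There are at most $kn$ such cosets in $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $m=k!$, and let $C\ge2m$. The core $\Delta_0$ of $\Delta$ in $\Gamma$ has index at most $m$. Apply Theorem~\ref{thm:operator} to $\Delta_0$, with $m$ in place of $k$ and with $A$ the group of automorphisms induced by $\Gamma$.

An $A$-invariant subgroup of index at most $n^m$ in $\Delta_0$ is normal in $\Gamma$, and its index in $\Gamma$ is at most $mn^m\le n^C$. So $\sigma_0\le m\sigma$. By Lemma~\ref{lem:easy} applied to $\Delta_0\le\Delta$,
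\[
\log s_n^\nm(\Delta)\le(\log m)\log(mn)+2\cdot10^5\,m^3F_{\log n}(\sigma).
\]
Since $1\le\log n\le\sigma\le F_{\log n}(\sigma)$, the first assertion holds with $C=10^6m^3$.

For the second assertion, apply Theorem~\ref{thm:operator} with $A=\Aut(\Delta)$, and note that $\sigma_0\le k\sigma$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
(a) Let
\[
b(\Gamma)=\limsup_{n\to\infty}\frac{\log s_n^\nm(\Gamma)}{(\log n)^2}\in[0,\infty].
\]
The growth has type $n^{\log n}$ exactly when $0<b(\Gamma)<\infty$. The function $F_1$ extends continuously to $[0,\infty]$, with $F_1(0)=0$ and $F_1(\infty)=\infty$. Also $F_L(x)=L^2F_1(x/L^2)$. So Lemma~\ref{lem:easy} and Theorem~\ref{thm:main} give
\[
b(\Gamma)\le b(\Delta)\le C\,F_1\bigl(C^2b(\Gamma)\bigr).
\]
Hence $b(\Gamma)$ and $b(\Delta)$ are both zero, both infinite, or both positive and finite.

(b), (c) Since $\sigma\ge\log n$, Theorem~\ref{thm:main} gives
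\[
\log s_n^\nm(\Delta)\le C\,\log\bigl(n\cdot s_{n^C}^\nm(\Gamma)\bigr)\,\log(2+\log n).
\]
This proves (c). As $\log\log(n^C)\sim\log\log n$, it also proves that $\alpha^\nm(\Delta)\le\alpha^\nm(\Gamma)$. The reverse inequality follows from Lemma~\ref{lem:easy}.

(d) Repeat these arguments using the second assertion of Theorem~\ref{thm:main}. In place of Lemma~\ref{lem:easy}, use $s_n^{\rm ch}(\Gamma)\le s_n^\nm(\Gamma)$.
\end{proof}

\section{Characteristic subgroups with many normal generators}\label{sec:char}

For an open normal subgroup $N$ of a pro-$p$ group $G$, let $d_G(N)$ be the least number of generators of $N$ as a closed normal subgroup. Problem 3 of \cite{BS} asks whether $d_G(N)/\log|G:N|$ can be bounded away from zero on infinitely many open normal subgroups, and yet tend to zero on the open characteristic subgroups.

If $G$ is not finitely generated, then every $d_G(N)$ is infinite. In the remaining case the argument of Section~\ref{sec:invariant} shows that the answer is no.

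\begin{theorem}
Let $G$ be a finitely generated pro-$p$ group, and let $0<c'<c$. Suppose that $d_G(N)\ge c\log|G:N|$ for infinitely many open normal subgroups $N$. Then $d_G(X)\ge c'\log|G:X|$ for infinitely many open characteristic subgroups $X$.
\end{theorem}

\begin{proof}
For an open normal subgroup $X$, let $\Phi(X)$ be the closure of $X^p[X,G]$. It is open, and $|X:\Phi(X)|=p^{d_G(X)}$. The inclusions \eqref{eq:phi} hold for this $\Phi$, so $d_G$ satisfies \eqref{eq:super}. The function $\log|G:X|$ satisfies \eqref{eq:super} with equality. Hence
\[
f(X)=d_G(X)-c'\log|G:X|
\]
satisfies \eqref{eq:super}.

Let $N$ be as in the hypothesis. Since $G$ has only finitely many open subgroups of each index, $N$ contains an open characteristic subgroup $M$. Among the finitely many normal subgroups containing $M$, there is a unique largest maximizer $X$ of $f$. It is characteristic, and
\[
d_G(X)-c'\log|G:X|\ge f(N)\ge(c-c')\log|G:N|.
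\]
The right side is non-negative, and it is unbounded as $N$ varies. So infinitely many different $X$ arise.
\end{proof}

\section{Two examples}\label{sec:examples}

\subsection*{The logarithm in Theorem~\ref{thm:finite} is necessary}
Let $w\ge2$ be an integer, and put $\mu_i=\lfloor w/\sqrt i\rfloor$ for $i\ge1$. Let $X$ be the finite abelian $2$-group with $|2^{i-1}X:2^iX|=2^{\mu_i}$ for all $i$, and let $G=X\times X$. Since $\sum_{i\le j}\mu_i\le2w\sqrt j$, and $\mu_i\geq 1$ exactly when $i\le w^2$, we have $2w^2\le\ell\le4w^2$.

A section $V$ of exponent $2^j$ has $R_G(V)=\Z/2^j\Z$ and $\log|V|\le\log|G:2^jG|\le4w\sqrt j$. Hence $\ell\le\tau(G)\le16w^2$. On the other hand, the graphs of the endomorphisms of $X$ are distinct subgroups of $G$. So
\[
\log\nu(G)\ge\log|\End(X)|=\sum_i\mu_i^2\ge\sum_{i\le w^2}\frac{w^2}{4i}\ge\frac{w^2\ln w}{2}.
\]
This matches the upper bound in Theorem~\ref{thm:finite} up to a constant factor. The lower bound is attained asymptotically by elementary abelian $2$-groups, for which $\tau=\ell^2$ and $\log\nu\sim\ell^2/4$.

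Thus $\tau$ and $\ell$ alone cannot determine $\log\nu$ more accurately in general. This example does not show that the logarithm is needed in Theorem~\ref{thm:main}.

\subsection*{There is no invariance below polynomial growth}
Let $\Delta=\Z_2[\omega]$, where $\Z_2$ is the ring of $2$-adic integers and $\omega$ is a primitive cube root of unity. Let $\Gamma=\Delta\rtimes\langle\omega\rangle$. Since $\omega-1$ is a unit, the open normal subgroups of $\Gamma$ are $\Gamma$ itself and the subgroups $2^i\Delta$. So $s_n^\nm(\Gamma)=O(\log n)$. But $\Delta\cong\Z_2^2$ has $2^{i+1}-1$ subgroups of index $2^i$. Hence the factor $n$ in the definition of $\sigma$ in Theorem~\ref{thm:main} cannot be omitted.

\end{document}
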